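\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Online Matching with Random Edge Arrivals:\\ Ratio $0.56$ and the Role of Arrival Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider unweighted online matching when the edges of an unknown graph arrive at independent uniform times in $[0,1]$.
Feng, Li and Yang (2026) obtained competitive ratios of $0.5445$ on general graphs and $0.5535$ on triangle-free graphs.
We improve both by giving a $0.56$-competitive algorithm for all graphs.
We also determine how the optimal ratio depends on the information available.
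If the algorithm sees only the arrival order and does not know the number of edges, the optimal ratio is exactly $1/2$; the previous upper bound was $2/3$.
If it sees the arrival times, the optimal ratio is the same as when the graph is known up to isomorphism.
The value of this last ratio remains open.
\end{abstract}

\section{Introduction}

Karp, Vazirani and Vazirani~\cite{KVV} introduced online matching for bipartite graphs in which the vertices of one side arrive over time.
In the \emph{edge-arrival model}, single edges arrive instead, and each must be added to the matching or discarded at once.
The Greedy algorithm takes every edge whose endpoints are free and obtains at least half of a maximum matching.
Gamlath, Kapralov, Maggiori, Svensson and Wajc~\cite{GKMSW} showed that this is optimal when an adversary chooses the order.

A random order does not improve the ratio of Greedy~\cite{DF}, but it does help other algorithms.
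Guruganesh and Singla~\cite{GS} beat $1/2$ by a small constant when the number of edges is known.
Recently, Feng, Li and Yang~\cite{FLY} introduced the algorithm Reserve-Retain-Recover and proved ratios of $0.5445$ on general graphs and $0.5535$ on triangle-free graphs.
They also proved an upper bound of $0.6964$.
To our knowledge, these were the best bounds before the present work.

\subsection{Our Model and Results}

We use the model of~\cite{FLY}.
The input is a finite simple graph $G=(V,E)$, and each edge $e$ has an independent arrival time $t_e$, uniform on $[0,1]$.
The algorithm learns $e$ and $t_e$ at time $t_e$ and has no other information about $G$.
Fix a maximum matching $M^*$, let $\OPT=|M^*|$, and let $\ALG$ be the number of accepted edges.
An algorithm is $c$-competitive if $\E[\ALG]\ge c\cdot\OPT$ on every graph.

\paragraph{Lower bound.}
Our main result is proved in Sections~\ref{sec:global}--\ref{sec:local}.

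\begin{theorem}[General lower bound]\label{thm:main}
Algorithm~1 below is $0.56$-competitive on all graphs.
\end{theorem}

An algorithm that knows $m=|E|$ can generate its own timestamps by sorting $m$ uniform samples.
Thus the theorem also holds for a uniformly random order of known length.

\paragraph{Information settings.}
Feng, Li and Yang list four settings, from least to most informed: the order alone, observed times, known $m$, and a graph known up to isomorphism.
In Section~\ref{sec:info} we find the optimal ratio of the first and show that the other three share one optimal ratio.

\begin{theorem}[Order only]\label{thm:order}
Suppose that the edges arrive in uniformly random order and that the algorithm is told neither $m$ nor any arrival times.
Then no algorithm is $c$-competitive for a constant $c>1/2$, even on bipartite graphs with a known vertex set.
\end{theorem}

Greedy is therefore optimal in this setting, where the previous upper bound was $2/3$~\cite{GS} (see \cite[Section~1.3]{FLY}).

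Following~\cite{FLY}, let $V^\star(G)$ be the largest expected matching size of an online algorithm that knows $G$ up to isomorphism, when the vertex labels and the edge order are uniformly random.
Put $c^\star=\inf_G V^\star(G)/\OPT(G)$.
No algorithm in any of the four settings has a ratio above $c^\star$.

\begin{theorem}[Arrival times suffice]\label{thm:equal}
There exists a $c^\star$-competitive algorithm that observes only the edges and their arrival times.
\end{theorem}

The proof of Theorem~\ref{thm:equal} is nonconstructive, and we do not determine $c^\star$.
Theorem~\ref{thm:main} and the upper bound of~\cite{FLY} give $0.56\le c^\star<0.6964$.

\subsection{Our Algorithm and Techniques}

The algorithm chooses at random between Greedy and Reserve-Retain-Recover.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textbf{Algorithm 1} \hfill (Parameters: $a=0.116$ and $b=0.356$)

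\smallskip
With probability $1/7$, run Greedy.
With probability $6/7$, simulate Greedy to maintain a \emph{shadow matching} $T$, start with $X=\varnothing$, and run the following three phases of~\cite{FLY}.
\begin{itemize}
\item \textbf{Reserve, $t\in[0,a)$.} When an edge enters $T$, toss a fair coin. On heads, accept the edge. On tails, reject it and put both endpoints in $X$.
\item \textbf{Retain, $t\in[a,b)$.} Accept every edge that enters $T$.
\item \textbf{Recover, $t\in[b,1]$.} Let $Y$ be the set of vertices not covered by $T$ at time $b$. Accept an arriving $XY$-edge or $YY$-edge if no accepted edge covers either endpoint.
\end{itemize}
All other edges are rejected.
\end{minipage}}

\paragraph{Algorithm design.}
We divide each accepted edge between its endpoints, as in the primal-dual analysis of~\cite{DJK}, and bound what each edge of $M^*$ collects.
A reserved endpoint will receive $2/3$ of a recovery edge, compared with $3/5$ in~\cite{FLY}.
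Then an edge of $M^*$ with one endpoint in an early shadow edge and the other in $Y$ collects about $7/12$ from the three phases.

The price is paid by two other kinds of edges.
An edge with both endpoints in early shadow edges collects only $1/2$, and an edge inside $Y$ may collect only $1/3$.
Greedy gives $1$ to the first kind and at least $1/2$ to the second.
Mixing the two algorithms gives about $4/7$ to every edge that is touched early.
Guruganesh and Singla~\cite{GS} also randomize between Greedy and a reservation algorithm, to handle graphs on which Greedy does well.
We analyze the mixture separately for each edge of $M^*$.

\paragraph{A sharper coupling.}
The two endpoints of a shadow edge are reserved together, and one may take the $M^*$-partner of the other.
This can happen only in a triangle, and it is the reason for the gap between the two ratios of~\cite{FLY}.
We keep their coupling of the recovery runs with and without the reserved pair, but replace their induction on edges by a stopping-time argument.
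We stop when one of the two endpoints or their partners is first matched.
The remaining analysis is a one-variable calculation, which shows that triangles cost very little.

\paragraph{The global bound.}
Summing over $M^*$ gives a bound that is linear in the survival probabilities of Greedy.
The polynomial expansion of~\cite{FLY} reduces it to one scalar inequality for each positive integer.
We borrow three facts from that paper, Lemmas~\ref{lem:cond}, \ref{lem:poly} and~\ref{lem:delete}, and reprove them in Appendix~\ref{app}.

\subsection{Related Work}

\paragraph{Streaming algorithms.}
Running Greedy on a random subset of the vertices of a first matching goes back to Konrad, Magniez and Mathieu~\cite{KMM}.
Konrad~\cite{Konrad} used this idea to obtain $2-\sqrt2$ in two passes on bipartite graphs.
Streaming algorithms may postpone their decisions, so their guarantees do not transfer to the online model.

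\paragraph{Other edge-arrival models.}
Ezra, Feldman, Gravin and Tang~\cite{EFGT} obtained ratio $1/4$ for weighted edges in random order.
Feng, Li and Wu~\cite{FLW} studied edges drawn independently from a known distribution.

\section{From Recovery Gains to a Global Lower Bound}\label{sec:global}

We run both branches of Algorithm~1 on the same arrival times and let $T$ continue until time $1$.
If $M$ is the output of the second branch, then
\[
\E[\ALG]=\tfrac17\E|T|+\tfrac67\E|M|.
\]

\paragraph{Notation.}
Let $V_1$ and $V_2$ be the sets of vertices that $T$ covers during $[0,a)$ and $[a,b)$, respectively.
Let $H_b$ record the shadow edges selected before time $b$ and their arrival times.
Put
\[
s_0=0.065,\qquad \delta(s)=\max\{0,\,1-s/s_0\}.
\]

\begin{lemma}[{\cite[Lemma 4.1]{FLY}}]\label{lem:cond}
Run Greedy on any graph, fix $t_0\le1$, and condition on the edges selected before $t_0$ and their times.
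Let $\tau_v$ be the time at which $v$ is matched if this is before $t_0$, and let $\tau_v=t_0$ otherwise.
The times of the other edges are independent, and that of $(u,v)$ is uniform on $(\min\{\tau_u,\tau_v\},1)$.
\end{lemma}

\subsection{The Local Bound}\label{sec:experiment}

A \emph{local experiment} with parameter $q\in(0,1)$ consists of a simple graph $B$, two further vertices $x_1,x_2$, and a set of \emph{optional edges}, each joining $x_1$ or $x_2$ to a vertex of $B$.
It has $k\in\{0,1,2\}$ distinct \emph{reference vertices} $y_i$ in $B$, for $1\le i\le k$, such that $(x_i,y_i)$ is an optional edge.

Each optional edge is present independently with probability $q$.
Let $B^+$ be $B$ together with $x_1,x_2$ and the present optional edges.
Run Greedy on $B$ and on $B^+$ with the same independent uniform arrival times.
Let $N$ and $R$ count the matched vertices among $x_1,x_2$ and among the reference vertices in the run on $B^+$.
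Let $K$ count the matched reference vertices in the run on $B$.
Define
\[
h(q)=\begin{cases}2+3q-2(1-q)^3,&q\le 2/3,\\ \frac{13}{3}-11(1-q)^3,&q\ge2/3.\end{cases}
\]

\begin{lemma}\label{lem:local}
In every local experiment, $W=2N+R+K$ satisfies
\[
\E[W]\ge \frac k2\min\{4,\,6q,\,h(q)\}.
\]
\end{lemma}

We prove this in Section~\ref{sec:local}.
For our parameters, it has the following simpler form.

\begin{lemma}\label{lem:linear}
If $0\le s<a$ and $q=(1-b)/(1-s)$, then $\min\{4,6q,h(q)\}\ge4-0.16\,\delta(s)$.
\end{lemma}
\begin{proof}
The right side is $\min\{4,\ell(s)\}$, where $\ell(s)=3.84+0.16\,s/s_0$ has slope below $2.462$.
First, $6q\ge3.864(1+s)\ge\ell(s)$.
For $h$, note that $dq/ds=q^2/0.644$ and that $q=2/3$ at $s=0.034$.

On $[0,0.034]$, the derivative of $h(q)$ in $s$ is $(3+6(1-q)^2)\,q^2/0.644$.
This is increasing in $q$ and exceeds $2.42$ at $s=0$.
Since $h(0.644)>3.8417$, we get $h(q)\ge3.8417+2.42s\ge\ell(s)$ on this interval.

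For $s\ge0.034$, the derivative is $33\,(q(1-q))^2/0.644$, so $h(q)$ is increasing and concave in $s$.
It is at least $\ell(s)$ at $s=0.034$, and it exceeds $4.001>\ell(s_0)$ at $s=s_0$.
Hence $h(q)\ge\ell(s)$ between these points, and $h(q)>4$ afterwards.
\end{proof}

Now consider a shadow edge $f=(x_1,x_2)$ selected at time $s<a$.
Its reference vertices are the $M^*$-partners of $x_1,x_2$ that lie in $Y$; let $k_f$ be their number.
Let $\hat N_f$ and $\hat R_f$ count the endpoints and the reference vertices of $f$ that are matched in the recovery phase.

\begin{lemma}\label{lem:recover}
We have $\E[2\hat N_f+\hat R_f\mid H_b]\ge k_f\,(1-0.04\,\delta(s))$.
\end{lemma}
\begin{proof}
In addition to $H_b$, fix the coins of all other shadow edges.
Also fix the graph $B$ on $(X\cup Y)\setminus\{x_1,x_2\}$ formed by the $XY$- and $YY$-edges that arrive after $b$.
By Lemma~\ref{lem:cond}, each edge from $\{x_1,x_2\}$ to $Y$ arrives after $b$ independently with probability $q=(1-b)/(1-s)$.
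Given which edges arrive after $b$, their times are independent and uniform on $[b,1]$.
After rescaling time, this is a local experiment.

If $f$ is rejected, recovery runs Greedy on $B^+$, and $2\hat N_f+\hat R_f=2N+R$.
Otherwise it runs Greedy on $B$, and $2\hat N_f+\hat R_f=K$.
The coin of $f$ is fair and independent, so the expectation is $\E[W]/2$.
Apply Lemmas~\ref{lem:local} and~\ref{lem:linear}.
\end{proof}

\subsection{Accounting for Both Branches}

For $e\in M^*$, let $\sigma_e\le t_e$ be the first time at which $T$ covers an endpoint of $e$.
Define
\[
\gamma_e=\begin{cases}
\frac47-\frac{2}{175}\,\delta(\sigma_e)\,\one[e\notin T],&\sigma_e<a,\\[2pt]
\frac12+\frac12\,\one[e\in T],&a\le\sigma_e<b,\\[2pt]
\frac5{14}+\frac1{14}\,\one[e\in T],&\sigma_e\ge b.
\end{cases}
\]

\begin{lemma}\label{lem:account}
We have $\E[\ALG]\ge\sum_{e\in M^*}\E[\gamma_e]$.
\end{lemma}
\begin{proof}
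Give weight $1/7$ to each edge of $T$ and weight $6/7$ to each edge of $M$.
Split the edges of $T$, and the edges of $M$ accepted before $b$, equally between their endpoints.
Averaged over the coins, the resulting \emph{base gain} is $\frac1{14}+\frac12\cdot\frac37=\frac27$ in $V_1$ and $\frac12$ in $V_2$.
It is $\frac1{14}$ for a vertex of $Y$ that $T$ eventually covers.

Each recovery edge pays a \emph{recovery gain} of $4/7$ to an endpoint in $X$ and $2/7$ to each endpoint in $Y$, which is at most $6/7$ in total.
The endpoints and reference vertices of an early shadow edge $f$ thus receive $\frac27(2\hat N_f+\hat R_f)$.
Divide this amount equally among the $k_f$ edges of $M^*$ that join $f$ to its reference vertices.
Every edge of $M^*$ also takes the base gains of its endpoints, and an edge inside $Y$ takes their recovery gains.
Since $M^*$ is a matching, nothing is assigned twice.
There are three cases.
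\begin{itemize}
\item \textbf{$\sigma_e<a$.}
One endpoint is in $V_1$ and has base gain $2/7$.
If the other is in $V_1\cup V_2$, its base gain is at least $2/7$.
Otherwise $e\notin T$, and the other endpoint is a reference vertex of the shadow edge selected at $\sigma_e$.
By Lemma~\ref{lem:recover}, $e$ then receives recovery gain at least $\frac27-\frac2{175}\delta(\sigma_e)$ in expectation given $H_b$.
\item \textbf{$a\le\sigma_e<b$.}
One endpoint is in $V_2$, and both are if $e\in T$.
\item \textbf{$\sigma_e\ge b$.}
Both endpoints are in $Y$ and $e$ arrives during recovery.
So at least one endpoint receives recovery gain $2/7$.
At least one has base gain $1/14$, and both do if $e\in T$.\qedhere
\end{itemize}
\end{proof}

\subsection{Passing to Survival Probabilities}

Let $r_e(t)$ be the probability that both endpoints of $e$ are free at time $t$ when Greedy runs on $G-e$.
This is a polynomial in $t$ by Lemma~\ref{lem:poly} below.
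The runs on $G$ and $G-e$ agree before $t_e$, so $\Pr[\sigma_e\ge t]=(1-t)\,r_e(t)$.
On the event $e\in T$, the time $\sigma_e$ has density $r_e(t)$.
On the event $e\notin T$, it therefore has density $-(1-t)\,r_e'(t)$.
It follows that $\E[\gamma_e]=\mathcal L(r_e)$, where
\begin{equation}\label{eq:L}
\begin{split}
\mathcal L(r)={}&\frac47-\frac{(1-a)\,r(a)}{14}-\frac{(1-b)\,r(b)}{7}
+\frac12\int_a^b r(t)\,dt+\frac1{14}\int_b^1r(t)\,dt\\
&+\frac2{175}\int_0^{s_0}\delta(t)(1-t)\,r'(t)\,dt.
\end{split}
\end{equation}

\section{Evaluating the Competitive Ratio}\label{sec:poly}

\subsection{Reduction to Single Powers}

\begin{lemma}[{\cite[Lemma 3.1]{FLY}}]\label{lem:poly}
For any graph $J$ and vertex set $A$, the probability that Greedy on $J$ leaves all of $A$ free at time $t$ is a finite convex combination of the functions $(1-t)^{n-1}$, $n\ge1$.
\end{lemma}

The functional $\mathcal L$ is affine.
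By Lemmas~\ref{lem:account} and~\ref{lem:poly}, it suffices to prove that $L_n:=\mathcal L\big((1-t)^{n-1}\big)\ge0.56$ for every $n\ge1$.
Integration by parts gives
\[
\int_0^{s_0}\delta(t)(1-t)^{n-1}\,dt=\frac1n\left(1-\frac{1-(1-s_0)^{n+1}}{(n+1)s_0}\right).
\]
Substituting into~\eqref{eq:L} and using $\frac47-\frac2{175}=0.56$, we obtain
\[
L_n=0.56+\frac{\Gamma_n-\Lambda_n}{14n},
\]
where
\[
\Lambda_n=(n-7)\,0.884^n+2(n+3)\,0.644^n,\qquad
\Gamma_n=0.16\left(1+\frac{n-1}{n+1}\cdot\frac{1-0.935^{\,n+1}}{0.065}\right).
\]

\subsection{Checking the Scalar Inequalities}

The table shows that $\Lambda_n\le\Gamma_n$ for $n\le12$.
The values of $\Lambda_n$ are rounded up and those of $\Gamma_n$ are rounded down.
\begin{center}
\begin{tabular}{rrr@{\qquad\qquad}rrr}
\toprule
$n$&$\Lambda_n$&$\Gamma_n$&$n$&$\Lambda_n$&$\Gamma_n$\\
\midrule
1&$-0.152$&0.160&7&0.919&0.927\\
2&0.241&0.309&8&1.024&1.028\\
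3&0.442&0.450&9&1.117&1.123\\
4&0.577&0.581&10&1.194&1.212\\
5&0.693&0.704&11&1.252&1.295\\
6&0.807&0.819&12&1.292&1.373\\
\bottomrule
\end{tabular}
\end{center}

Let $n\ge13$.
Comparing consecutive terms shows that $(n-7)\,0.884^n$ is largest at $n=15$, where it is below $1.26$.
The term $2(n+3)\,0.644^n$ is decreasing and is below $0.105$ at $n=13$.
Since $\Gamma_n$ is increasing, $\Lambda_n<1.365<\Gamma_{12}\le\Gamma_n$.
This proves Theorem~\ref{thm:main}, given Lemma~\ref{lem:local}.

\section{Comparing the Two Greedy Runs}\label{sec:local}

We now prove Lemma~\ref{lem:local}.
The case $k=0$ is trivial.

\subsection{One Reference Vertex}\label{sec:one}

For $k=1$ we show that $\E[W]\ge\min\{2,3q\}$.
Fix all randomness except the presence and time of $(x_1,y_1)$, and run Greedy on $B^+$ without this edge.
When the edge is put back, either it is accepted, giving $W\ge3$, or the run is unchanged.

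If the run without the edge matches $x_1$ or $x_2$, then $W\ge2$ in both cases.
Otherwise it coincides with the run on $B$.
If it matches $y_1$, then $R=K=1$ in both cases.
If it does not, then $(x_1,y_1)$ is accepted whenever it is present, so the conditional expectation of $W$ is at least $3q$.

\subsection{Deleting a Vertex}

Once $x_1$ is matched to a vertex $z$, the run on $B^+$ continues without $z$, while the run on $B$ can still use $z$.
The next estimate, from the proof of \cite[Lemma 4.3]{FLY}, controls this difference.

\begin{lemma}\label{lem:delete}
Let $y\ne z$ be vertices of a simple graph $J$.
Let $\tau$ be the time at which Greedy on $J-z$ matches $y$, with $\tau=1$ if it never does.
Then Greedy on $J$ matches $y$ with probability at least $1-\E[\tau]$.
\end{lemma}

\begin{lemma}\label{lem:single}
In the setting of Lemma~\ref{lem:delete}, form $J'$ from $J-z$ by adding a vertex $x$ with optional edges, including $(x,y)$, each present independently with probability $q$.
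Let $N'$ and $R'$ indicate that Greedy on $J'$ matches $x$ and $y$, respectively.
Let $K'$ indicate that Greedy on $J$ matches $y$.
Then $\E[2N'+R'+K']\ge\min\{2,3q\}$.
\end{lemma}
\begin{proof}
Fix all randomness except that of $(x,y)$; this fixes $\tau$.
If the run on $J'$ without $(x,y)$ matches $x$, then $N'=1$ whatever happens to that edge.
Otherwise this run equals the run on $J-z$.
With probability $q\tau$, the edge is present and arrives before $\tau$, giving $2N'+R'=3$.
With probability $1-\tau$, its time is after $\tau$, and then $R'=1$.

In both cases, the conditional expectation of $2N'+R'+(1-\tau)$ is at least
\[
\min\{2,\ 3q\tau+2(1-\tau)\}\ge\min\{2,3q\}.
\]
Take expectations and use $\E[K']\ge\E[1-\tau]$.
\end{proof}

\subsection{Two Reference Vertices}

Call an optional edge \emph{inner} if it joins $\{x_1,x_2\}$ to $\{y_1,y_2\}$.
Let $j\in\{2,3,4\}$ be the number of inner edges.
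An inner edge is \emph{paired} if the other two of these four vertices also form an inner edge.
All inner edges are paired when $j\in\{2,4\}$, and exactly two are when $j=3$.

\paragraph{Stopping at the first match.}
Stop when the run on $B^+$ first matches one of $x_1,x_2,y_1,y_2$.
Suppose that this happens at time $t$, and condition on all arrivals up to $t$.
Absent optional edges never arrive and are not revealed.

Before $t$ the two runs agree, so no edge between two vertices that are still free has arrived.
Each optional edge that has not arrived is now present independently with probability
\[
\frac{q(1-t)}{1-qt}=1-\frac{1-q}{u},\qquad\text{where } u=1-qt.
\]
The times of the remaining present edges are independent and uniform on $(t,1)$.
Hence Section~\ref{sec:one} and Lemma~\ref{lem:single} apply to the rest of the process, with guarantee
\[
v(u)=\min\{2,\ 3-3(1-q)/u\}.
\]
The conditional expectation of $W$ is at least the following \emph{payoff}, according to the edge accepted at time $t$.
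\begin{itemize}
\item \textbf{An edge of $B$: payoff $2+v(u)$.}
Both runs accept it.
If it covers both reference vertices, then $W\ge4$.
If it covers one, that vertex contributes $2$ to $R+K$, and Section~\ref{sec:one} applies to the other.
\item \textbf{An optional edge that is not inner: payoff $2+v(u)$.}
Say the edge is $(x_1,z)$, so that $x_1$ contributes $2$.
Apply Lemma~\ref{lem:single} to $x_2,y_2$, where $J$ is the subgraph of $B$ induced by the vertices free just before $t$.
\item \textbf{A paired inner edge: payoff $3+v(u)$.}
Its endpoints contribute $3$.
Lemma~\ref{lem:single} applies in the same way to the opposite inner edge, with $z$ the reference vertex just matched.
\item \textbf{An unpaired inner edge: payoff $3$.}
\end{itemize}
If the process never stops, the payoff is $0$.
Thus $\E[W]$ is at least the expected payoff.

\paragraph{Computing the expected payoff.}
Let $\theta$ be the first time at which one of the four vertices is matched when all inner edges are deleted from $B^+$, with $\theta=\infty$ if there is no such time.
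It is independent of the inner edges.
We stop at $\theta$ or at the first arrival of an inner edge, whichever is earlier.

Condition on $\theta$ and put $u=1-q\min\{\theta,1\}$.
A given inner edge is the first inner edge to arrive, at time $t$, with density $q(1-qt)^{j-1}$.
No inner edge arrives before $\theta$ with probability $u^j$.
We also use $v(1-q)=0$ and the identity
\begin{equation}\label{eq:v}
u\,v'(u)=\begin{cases}3-v(u),&u<3(1-q),\\0,&u>3(1-q).\end{cases}
\end{equation}
In the second range, $v(u)=2$.

\paragraph{Two or four inner edges.}
Since $2+v\ge2v$ and $v(1-q)=0$, the conditional expected payoff is at least
\[
F(u)=\int_u^1 j\,w^{j-1}\,(3+v(w))\,dw+2u^j\,v(u),
\]
whether or not $\theta$ is finite.
By~\eqref{eq:v}, $F'(u)=u^{j-1}\big(2u\,v'(u)-j(3-v(u))\big)\le0$ almost everywhere.
Therefore $F(u)\ge F(1)=\min\{4,6q\}$.

\paragraph{Three inner edges.}
For finite $\theta$, the conditional expected payoff is
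\[
F(u)=\int_u^1w^2\,(9+2v(w))\,dw+u^3\,(2+v(u)).
\]
Here $F'(u)=u^2\big(v(u)+u\,v'(u)-3\big)$.
By~\eqref{eq:v}, this is $0$ for $u<3(1-q)$ and $-u^2$ for $u>3(1-q)$.
Hence $F(u)\ge F(1)=2+\min\{2,3q\}\ge\min\{4,6q\}$.

For $\theta=\infty$, the last term of $F$ is not earned, and the conditional expected payoff is
\[
F(1-q)-2(1-q)^3=2+\min\{2,3q\}+\int_{\min\{1,\,3(1-q)\}}^1w^2\,dw-2(1-q)^3=h(q).
\]
Averaging over $\theta$ completes the proof of Lemma~\ref{lem:local}.

\section{The Role of Arrival Times}\label{sec:info}

\subsection{A Tight Upper Bound When Only the Order Is Known}

We use the adversarial instance and the dual weights of Gamlath et al.~\cite{GKMSW}.
To make their rounds arrive in sequence under a random order, we replace each vertex by a large block and make each round much sparser than the previous one.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Fix an even integer $k$ and an integer $D\ge2$, and let $n=D^{2k+1}$.
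Take disjoint blocks $P_1,\dots,P_k,Q_1,\dots,Q_k$ of $n$ vertices each.
A pair in $P_i\times Q_j$ has \emph{level} $\ell=i+j-1$, and we use only levels $\ell\le k$.
Give each pair of level $\ell$ an independent hidden time, uniform on $[0,D^{2\ell}]$.
Let $G_\ell$ consist of all pairs with time at most $t_\ell=D^{2\ell+1}/n\le1$.

Present the edges of $G_k$ to a $c$-competitive algorithm in order of hidden time.
Conditional on $G_\ell$, the times of its edges are independent and uniform on $[0,t_\ell]$.
The corresponding prefix of the run is thus a valid run on $G_\ell$.
The algorithm cannot tell whether the input ends there, so its expected matching size at $t_\ell$ is at least $c\,\E[\OPT(G_\ell)]$.

There are $\ell$ disjoint pairs of blocks at level $\ell$.
In each of them, $G_\ell$ contains every edge independently with probability $D/n$.
Matching the left vertices one at a time leaves at most $\sum_{i\ge1}(1-D/n)^i\le n/D$ of them unmatched in expectation.
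Hence $\E[\OPT(G_\ell)]\ge\ell n(1-1/D)$.

A pair of level above $\ell$ lies in $G_\ell$ with probability at most $1/(Dn)$, so $G_\ell$ has at most $k^2n/D$ such edges in expectation.
If $nz_\ell$ is the expected number of level-$\ell$ edges in the final matching, we conclude that
\[
z_1+\dots+z_\ell\ge c\ell(1-1/D)-k^2/D\qquad(1\le\ell\le k).
\]

Give each vertex of $P_i\cup Q_i$ weight $\max\{0,k/2+1-i\}$.
The total weight is $nk(k+2)/4$, and the endpoints of a level-$\ell$ edge have weight at least $k+1-\ell$ together.
Since the output is a matching,
\[
\frac{k(k+2)}4\ge\sum_{\ell=1}^k(k+1-\ell)z_\ell=\sum_{\ell=1}^k(z_1+\dots+z_\ell)
\ge c\Big(1-\frac1D\Big)\frac{k(k+1)}2-\frac{k^3}D.
\]
Letting $D\to\infty$ gives $c\le\frac12+\frac1{2k+2}$, and $k$ is arbitrary.
\end{proof}

\subsection{Knowing the Graph Does Not Raise the Ratio}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
Fix $n$ and a distribution $\mu$ with rational probabilities on the graphs with vertex set $[n]$ and at least one edge.
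We first find algorithms whose expected size on $G\sim\mu$ approaches at least $c^\star\E_\mu[\OPT]$.

Take a large $D$ with all $D\mu(H)$ integral.
Place $D\mu(H)$ copies of each graph $H$, in random order, into $D$ disjoint slots of $n$ vertices.
The union is known up to isomorphism.
After a random relabeling of its vertices, an optimal algorithm $\mathcal A$ for the union obtains at least $c^\star D\,\E_\mu[\OPT]$ edges in expectation.
By symmetry, it obtains at least $c^\star\E_\mu[\OPT]$ in the first slot, whose graph has distribution $\mu$.

Given a real input $G\sim\mu$, put it in the first slot.
Draw an independent $G'\sim\mu$, remove one copy of $G'$ from the multiset, and simulate the remaining copies in the other slots in random order.
Follow $\mathcal A$ until time $1-\eta$, rejecting on histories that are impossible for the union.
Removing $G$ instead of $G'$ would give exactly the previous experiment.

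Up to time $1-\eta$, the history of the other slots depends on their multiset only through the number of copies of each $H$ in which some edge has arrived.
These numbers are independent binomials with success probabilities $1-\eta^{|E(H)|}\in(0,1)$.
Exchanging $G'$ for $G$ changes at most two of the numbers of trials, each by one.
The total variation distance between the two histories therefore tends to $0$ as $D\to\infty$.
Stopping at $1-\eta$ loses at most $\eta n^2$ edges in expectation, so letting $D\to\infty$ and then $\eta\to0$ proves the claim.

There are finitely many graphs on $[n]$, and the achievable vectors of expected sizes form a bounded convex set.
By the minimax theorem, some algorithm $\mathcal A_n$ has $\E[\ALG]\ge c^\star\OPT-1/n$ on every such graph.

It remains to remove the dependence on $n$.
Name vertices by positive integers, and let $\mathcal A_n$ reject from the first edge outside $[n]$ onward.
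For a finite edge sequence $\pi$ and a matching $S$ in it, let $f^n_{\pi,S}$ be the probability that $\mathcal A_n$ accepts exactly $S$, as a function of the arrival times of $\pi$.
There are countably many pairs $(\pi,S)$, so along a subsequence all these functions converge weakly in $L^2$.

The limits are nonnegative and satisfy $f_{\pi,S}=f_{\pi e,S}+f_{\pi e,S+e}$ almost everywhere, with the last term zero if $S+e$ is not a matching.
They define an algorithm that accepts $e$ with probability $f_{\pi e,S+e}/f_{\pi,S}$.
Its expected size on a fixed graph is a finite linear combination of integrals of these functions, and is therefore at least $c^\star\OPT$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{DJK} N.~R. Devanur, K. Jain, and R.~D. Kleinberg. Randomized primal-dual analysis of RANKING for online bipartite matching. In \emph{SODA}, 2013.
\bibitem{DF} M. Dyer and A. Frieze. Randomized greedy matching. \emph{Random Structures \& Algorithms}, 2(1):29--45, 1991.
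\bibitem{EFGT} T. Ezra, M. Feldman, N. Gravin, and Z.~G. Tang. General graphs are easier than bipartite graphs: Tight bounds for secretary matching. In \emph{EC}, 2022.
\bibitem{FLW} Y. Feng, H. Li, and X. Wu. Online matching with KIID edge arrivals. arXiv:2606.16537, 2026.
\bibitem{FLY} Y. Feng, H. Li, and Z. Yang. Improved bounds for online matching with random edge arrivals. arXiv:2611.13571, 2026.
\bibitem{GKMSW} B. Gamlath, M. Kapralov, A. Maggiori, O. Svensson, and D. Wajc. Online matching with general arrivals. In \emph{FOCS}, 2019.
\bibitem{GS} G. Guruganesh and S. Singla. Online matroid intersection: Beating half for random arrival. In \emph{IPCO}, 2017.
\bibitem{KVV} R.~M. Karp, U.~V. Vazirani, and V.~V. Vazirani. An optimal algorithm for on-line bipartite matching. In \emph{STOC}, 1990.
\bibitem{Konrad} C. Konrad. A simple augmentation method for matchings with applications to streaming algorithms. In \emph{MFCS}, 2018.
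\bibitem{KMM} C. Konrad, F. Magniez, and C. Mathieu. Maximum matching in semi-streaming with few passes. In \emph{APPROX}, 2012.
\end{thebibliography}

\appendix
\section{Proofs of the Three Facts about Greedy}\label{app}

The arguments in this appendix follow~\cite{FLY}.

\begin{proof}[Proof of Lemma~\ref{lem:cond}]
Fix the times of the recorded edges.
Greedy selects exactly these edges before $t_0$ if and only if every other edge $(u,v)$ arrives after $\min\{\tau_u,\tau_v\}$.
The condition is necessary, since an earlier edge would find both endpoints free.
It is sufficient by induction over the arrivals.
It constrains each remaining time separately, so these times stay independent and uniform on their allowed intervals.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poly}]
Write $P(J,A,t)$ for the probability in question.
Splitting according to the first selected edge that meets $A$, if there is one, gives
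\[
P(J,A,t)=P(J,A,1)+\sum_{e:\,e\cap A\ne\varnothing}\int_t^1P(J-e,A\cup e,s)\,ds.
\]
Integration from $t$ to $1$ sends each power of $1-s$ to a positive multiple of a power of $1-t$.
Induction on the number of edges shows that $P(J,A,t)$ is a finite nonnegative combination of such powers.
The coefficients sum to $P(J,A,0)=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:delete}]
Run Greedy on $J$ and on $J-z$ with the same times, treating $z$ as already matched in the second run.
At every time, exactly one vertex is free in one run and not in the other.
Initially it is $z$.
An edge that is accepted in only one run must contain this vertex, and its other endpoint then takes over the role.

Condition on the matching of $J-z$ and the times of its edges.
Suppose that $y$ is matched to $w$ at time $\tau<1$.
For $t<\tau$, let $p(t)$ be the conditional probability that $w$ is free at time $t$ in the run on $J$.

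By Lemma~\ref{lem:cond}, the times of all edges outside the conditioned matching are independent, and those of the edges at $z$ are uniform on $[0,1]$.
Before $\tau$, an edge $(w,w')$ can arrive only when $w'$ is already matched in the second run.
From then on, given the past, it arrives at rate $1/(1-t)$.
The first run accepts it only if $w'$ is the one vertex on which the runs differ.

As $J$ is simple, at most one edge can therefore match $w$ at any given time before $\tau$.
Thus $p'(t)\ge-p(t)/(1-t)$ almost everywhere, and $p(0)=1$ gives $p(t)\ge1-t$.

With conditional probability at least $1-\tau$, the vertex $w$ is still free in the first run when $(y,w)$ arrives.
In that event, $y$ is matched by time $\tau$.
The bound $1-\tau$ is trivial when $\tau=1$, and taking expectations proves the lemma.
\end{proof}

\end{document}
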